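# Strong uniqueness and coalescence for the three-dimensional point-interaction diffusion and for large Hardy drifts

Claude

*Autonomous unpublished manuscript*

**Abstract.** Mian showed that the three-dimensional point-interaction diffusion satisfies a singular SDE between its visits to the origin, and asked whether the equation extends through those visits. We prove that it does, with a principal-value drift, and that the diffusion is the pathwise unique strong solution. Solutions driven by the same noise coalesce at the origin with positive probability. More generally, we prove strong well-posedness for the drift $-\kappa x/|x|^2$ for all $d\ge3$ and $0<\kappa\le(d-1)/2$, with a sharp tail bound for the coalescence time when the origin is hit.

## 1. Introduction

Fix $T,\gamma>0$ and let $\phi_t(r)=(2\pi t)^{-1/2}e^{-r^2/2t}$. The point-interaction heat kernel on $\mathbb R^3\setminus\{0\}$ and its total mass are

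$$P_t(x,y)=\frac{e^{-|x-y|^2/2t}}{(2\pi t)^{3/2}}+\frac1{2\pi|x||y|}\Big[\phi_t(|x|+|y|)+\gamma\int_0^\infty e^{\gamma u}\phi_t(u+|x|+|y|)\,du\Big],$$

$$H_t(x)=\frac{v(t,|x|)}{|x|},\qquad v(t,r)=r+\frac2\gamma\int_0^\infty(e^{\gamma u}-1)\phi_t(r+u)\,du .$$

For $x\ne0$, Cranston, Koralov, Molchanov and Vainberg [5, Thm. 2.3] constructed a law $\mathbf P_x^T$ on $C([0,T],\mathbb R^3)$ under which the coordinate process starts at $x$ and is Markov with transition density $P_{t-s}(x',y)H_{T-t}(y)/H_{T-s}(x')$. We use the generator $\frac12\Delta$ throughout. Thus $P_t$ is the kernel displayed in [12] at time $t/2$, and $\gamma$ is $4\pi$ times the coupling constant there.

The drift $b(t,x)=\nabla\log H_{T-t}(x)$ behaves like $-x/|x|^2$ near $0$. We study

$$X_t=x+W_t+\lim_{\varepsilon\downarrow0}\int_0^t b(u,X_u)\mathbf 1_{\{|X_u|>\varepsilon\}}\,du,\qquad 0\le t\le T. \tag{1}$$

A *solution* is any continuous process, adapted to a filtration in which $W$ is a Brownian motion, for which (1) holds with the limit taken in probability, uniformly in $t$.

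### Previous results

* Mian [12] proved that $dX=dW+b\,dt$ on time intervals where $X\ne0$. He showed that $1/H_{T-t}(X_t)$ is a submartingale whose increasing part grows only at the origin, and deduced the law of the first visit to $0$. He left the extension of the SDE through the origin open. Related results for the ground-state diffusion are in [13].
* Fitzsimmons and Li [6] studied the ground-state diffusion, with drift $-x/|x|^2-\gamma x/|x|$, by Dirichlet forms. They proved that it is the unique reflecting extension of the killed process and that it is not a semimartingale.
* For planar Keller–Segel particles, Fournier and Jourdain [7] (two particles) and Tardy [15] (with a principal-value drift) proved existence and uniqueness *in law* through collisions.
* Strong existence theorems that cover the Hardy drift $-\kappa x/|x|^2$ are due to Krylov [9], Kinzebulatov and Madou [8] (see also [4, Thm. 2]), and Luo and Zhao [11]. They require the form bound $(2\kappa/(d-2))^2$ to be sufficiently small. For the point interaction it equals $4$.

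For scale-critical equations, uniqueness in law need not give a strong solution; see [11] and [2].

### New results

**Theorem 1.** Let $b(t,x)=\nabla\log H_{T-t}(x)$ and $x\ne0$.

1. Under $\mathbf P_x^T$ there is a Brownian motion $W$ for which (1) holds on all of $[0,T]$.
2. Pathwise uniqueness holds for (1), and the solution is strong. The augmented filtrations of $X$ and $W$ coincide.
3. Let $\ell_t$ be the occupation density of $|X|$ at $0+$. For $t<T$, almost surely,
$$\lim_{\varepsilon\downarrow0}\frac1{\log(1/\varepsilon)}\int_0^t|b(u,X_u)|\mathbf 1_{\{|X_u|>\varepsilon\}}du=\ell_t,$$
and $\ell_t>0$ if $X$ visits $0$ before $t$. So the principal value is necessary. The increasing part of Mian's submartingale is $\frac12\int_0^t d\ell_u/v(T-u,0)$.
4. Let $Y$ be the solution from $y\notin\{0,x\}$ driven by the same $W$, and let $\zeta=\inf\{t:X_t=Y_t\}$. Then $\mathbb P(\zeta<T)>0$. On this event the paths meet at the origin and agree afterwards. Moreover $\mathbb P(\zeta>t)\le C_{T,\gamma}(|x|+|y|)/\sqrt t$ for $0<t\le T$.

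This follows from a general theorem. Let

$$d\ge3,\qquad 0<\kappa\le\frac{d-1}2,\qquad \delta=d-2\kappa\ge1,\qquad \nu=2-\delta .$$

Consider $b(t,x)=-\kappa x/|x|^2+h(t,x)$, where $h$ is Borel and

$$h(t,0)=0,\qquad |h(t,x)-h(t,y)|\le K\frac{|x-y|}{|x|+|y|}. \tag{2}$$

In particular $|h|\le K$. The ground-state diffusion corresponds to $d=3$, $\kappa=1$, $h=-\gamma x/|x|$.

**Theorem 2.** Assume either $1\le\delta<2$, or $\delta\ge2$ and $h=0$.

(i) For every $x\in\mathbb R^d$, including $x=0$, equation (1) has a strong solution, and pathwise uniqueness holds among all solutions. If $\kappa<(d-1)/2$, the drift integral converges absolutely.

Now let $1\le\delta<2$. Let $X,Y$ be the solutions from $x\neq y$ driven by the same $W$, and let $\zeta$ be their meeting time.

(ii) There are $\alpha>\alpha'>0$, depending only on $d,\kappa$, such that for all $\rho>0$,
$$\mathbb P\Big(\sup_{t\le T}|X_t-Y_t|\ge\rho\Big)\le C_{d,\kappa,K,T}\;\rho^{-\alpha}(|x|+|y|)^{\alpha-\alpha'}|x-y|^{\alpha'} .$$

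(iii) On $\{\zeta\le T\}$ we have $X_\zeta=Y_\zeta=0$ and $X=Y$ on $[\zeta,T]$. There are $c_0,C>0$, depending only on $d,\kappa$, such that
$$\mathbb P(\zeta>t)\le C\min\Big\{1,\Big(\frac{|x|+|y|}{\sqrt t}\Big)^{\nu}\Big\}\qquad\text{if }0<t\le T\text{ and }K^2t\le c_0 .$$
If $h=0$, this bound and a matching lower bound hold for all $t>0$. In particular the solutions then coalesce almost surely.

The range in (i) contains every $\kappa>0$ for which the Hardy equation has even a weak solution from $0$ with an absolutely convergent drift integral. Indeed, for such a solution $|X|$ is a Bessel process of dimension $\delta$ spending no time at $0$, and $\int_0^t du/|X_u|<\infty$ forces $\delta>1$ [14, Ch. XI]. Part (iii) shows that the flows of homeomorphisms obtained in [11] for small $\kappa$ do not exist when $1\le\delta<2$. A one-dimensional analogue of (iii) is the coalescence of skew Brownian motions [1]. We make no claim for $d=2$ or for $\kappa>(d-1)/2$.

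**Method.** Two solutions can separate only when both are at $0$. The pair makes $O(\rho^{-\nu})$ excursions of size $\rho$ from $(0,0)$. We construct a function of the pair that vanishes exactly on the diagonal, is superharmonic off it, and is homogeneous of degree $\alpha>\nu$. The total contribution of the small excursions is then $O(\rho^{\alpha-\nu})$, which tends to $0$. Excursions of $|X|\vee|Y|$ were used for a one-dimensional uniqueness problem in [3]. The main new step is the construction of the function in Section 3.

**Notation.** We write $r=|x|$, $s=|y|$ and $R=(r^2+s^2)^{1/2}$. Positive constants $C,c_0$ may change from line to line. If $F$ is smooth off $0$ and positively homogeneous of degree $j>0$, then

$$|F(x)-F(y)|\le CR^{j-1}|x-y|. \tag{3}$$

To see this, scale so that $r\vee s=1$. Either $|x-y|\ge\frac12$, or the segment $[x,y]$ stays at distance at least $\frac12$ from $0$. The same dichotomy shows that (2) holds when $h(t,0)=0$ and $|h|+|x||\nabla h|$ is bounded off $0$.

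## 2. One solution

Call a continuous adapted process $X$ with $X_0=x$ a *local solution* if, almost surely,
$$X_t-X_{t'}=W_t-W_{t'}+\int_{t'}^tb(u,X_u)\,du$$
on every interval $[t',t]$ where $X$ does not vanish. Every solution is a local solution: pass to an almost surely convergent subsequence in (1). Put $L=\frac12\Delta+b\cdot\nabla$.

**Lemma 3.** Let $X$ be a local solution.

(a) If $k\ge1$ and $k>\nu$, then $\int_0^T|X_u|^{k-2}\mathbf 1_{\{X_u\ne0\}}du<\infty$ almost surely.

(b) If $f$ is smooth off $0$ and homogeneous of degree $k>1$, then $df(X)=\nabla f(X)\cdot dW+\mathbf 1_{\{X\ne0\}}Lf(X)\,dt$.

*Proof.* Itô's formula holds for $C^2$ functions vanishing near $0$, by splitting time at the successive crossings of a small annulus. Apply it to $f_\varepsilon=\chi(\cdot/\varepsilon)f$, where $\chi$ is smooth, vanishes near $0$ and equals $1$ outside the unit ball. Uniformly in $\varepsilon$,
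$$|\nabla f_\varepsilon|\le Cr^{k-1},\qquad |Lf_\varepsilon|\le C(r^{k-2}+r^{k-1})\mathbf 1_{\{r>0\}}.$$
Since $\nu\le1$, (b) follows from (a) by dominated convergence. Part (a) is trivial for $k\ge2$, so

$$d|X|^2=2X\cdot dW+\big(\delta\mathbf 1_{\{X\ne0\}}+2X\cdot h\big)dt. \tag{4}$$

For $1\le k<2$, (4) shows that the drift of $(|X|^2+\varepsilon)^{k/2}$ is at least
$$\tfrac k2(k-\nu)(|X|^2+\varepsilon)^{k/2-1}\mathbf 1_{\{X\ne0\}}-kK|X|^{k-1}.$$
This process and its martingale part converge in probability as $\varepsilon\downarrow0$. Monotone convergence gives (a). ∎

**Lemma 4.** A local solution is a solution if and only if $\int_0^T\mathbf 1_{\{X_u=0\}}du=0$ almost surely.

*Proof.* Let $L_0$ be $L$ with $h=0$, and let $\theta=x/r$. Then
$$L_0(f(r)\theta)=\tfrac12\Big(f''+\frac{\delta-1}rf'-\frac{d-1}{r^2}f\Big)\theta .$$
Let $a>1$ and $-a'<0$ be the roots of $j(j-\nu)=d-1$. Define $\psi(x)=f(r)\theta$, where
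$$f(r)=\frac{1+a'}{a+a'}\,r^a\quad(r\le1),\qquad f(r)=r+\frac{1-a}{a+a'}\,r^{-a'}\quad(r\ge1).$$
Then $\psi\in C^1$ and $L_0\psi=-\kappa x\,r^{-2}\mathbf 1_{\{r>1\}}$ for $r\ne0,1$. Both $\psi(x)-x$ and $D\psi$ are bounded, $D\psi(0)=0$, and $D\psi\to I$ at infinity.

Use Lemma 3(b) near $0$. Across the sphere where $f''$ jumps, use the Itô–Tanaka formula; no local time appears because $f\in C^1$. This gives
$$\varepsilon\psi(X_t/\varepsilon)-\varepsilon\psi(x/\varepsilon)=\int_0^tD\psi(X_u/\varepsilon)\,(dW_u+h\,du)-\kappa\int_0^t\frac{X_u}{|X_u|^2}\mathbf 1_{\{|X_u|>\varepsilon\}}du .$$
By dominated convergence, the limit in (1) exists and equals $X_t-x-\int_0^t\mathbf 1_{\{X_u\ne0\}}dW_u$. So (1) holds exactly when $\int_0^\cdot\mathbf 1_{\{X_u=0\}}dW_u$ vanishes. ∎

For a solution $X$, let $\mathbb Q$ be the Girsanov measure under which $W+\int h(u,X_u)du$ is a Brownian motion. By (4) and Lemma 4, under $\mathbb Q$ the process $|X|$ is a Bessel process of dimension $\delta$ in the given filtration. Since $h$ is bounded, $d\mathbb P/d\mathbb Q\in L^2(\mathbb Q)$.

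For $0<\delta<2$, the first zero $T_0$ of a Bessel process started at $\rho$ has the law of $\rho^2/(2Z)$, where $Z$ is a gamma variable of shape $\nu/2$. Hence

$$\mathrm{Prob}_\rho(T_0>t)\asymp\min\{1,(\rho/\sqrt t)^\nu\}. \tag{5}$$

**Lemma 5.** For every $x$, equation (1) has a weak solution.

*Proof.* By Girsanov's theorem and Lemma 4 we may take $h=0$. Let $X^j$ solve the SDE with drift $-\kappa x/(|x|^2+1/j)$. The drift of $|X^j|^2$ lies in $[\delta,d]$. So all moments of $\sup_{t\le T}|X^j_t|$ are bounded in $j$, and $\mathbb E|X_T^j|^2\ge|x|^2+\delta T$.

As in [7], consider $|X^j|^2X^j$. Its drift is bounded by $C|X^j|$ and its diffusion coefficient by $C|X^j|^2$, so these processes are tight. The map $x\mapsto|x|^2x$ is a homeomorphism, so $(X^j,W)$ is tight.

In any limit $(X,W)$, the process $W$ is Brownian in the joint filtration. Also $X$ is a local solution, because the drifts converge locally uniformly off $0$. Uniform integrability and (4) give
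$$|x|^2+\delta T\le\mathbb E|X_T|^2=|x|^2+\delta\,\mathbb E\int_0^T\mathbf 1_{\{X_u\ne0\}}du .$$
Now apply Lemma 4. ∎

## 3. A Lyapunov function for the pair

In this section $1\le\delta<2$, so $0<\nu\le1$. Set

$$n=d-1\ge2,\qquad k=1+\frac{2\nu}3,\qquad p=\frac\nu k,\qquad q=1-p,\qquad \beta=\frac p2 .$$

Then $2\kappa=n-1+\nu$, $\;1<k\le\frac53$ and $p\le\frac35$. When $h=0$, two solutions with the same noise have generator
$$\mathcal L=\tfrac12(\nabla_x+\nabla_y)\cdot(\nabla_x+\nabla_y)-\kappa\,\frac{x}{r^2}\cdot\nabla_x-\kappa\,\frac{y}{s^2}\cdot\nabla_y .$$
Let $\Psi(x)=(|x|^{k-1}x,\,|x|^k)\in\mathbb R^{d+1}$. Applying (3) to $\Psi$ and to the inverse of $x\mapsto|x|^{k-1}x$ gives

$$|\Psi(x)-\Psi(y)|\asymp R^{k-1}|x-y|. \tag{6}$$

**Proposition 6.** There is a function $G$ on $\mathbb R^{d+1}$, positively homogeneous of degree $p$ and smooth and positive off $0$, such that $V(x,y)=G(\Psi(x)-\Psi(y))$ satisfies
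$$\mathcal LV\le-c_0V/R^2\qquad\text{whenever }x,y,0\text{ are distinct.}$$

By (6), $V\asymp R^{\nu-p}|x-y|^p$. The proof has four steps.

### Step 1. Reduction to two variables

Put $\theta=x/r$, $\theta'=y/s$ and
$$c=\theta\cdot\theta',\qquad z=1-c\in[0,2],\qquad \xi=\log\frac rs,\qquad w=\cosh\xi-c=\frac{|x-y|^2}{2rs}.$$
Let $\partial=\nabla_x+\nabla_y$ and $\Gamma(f_1,f_2)=\partial f_1\cdot\partial f_2$. We have $\partial r=\theta$, $\partial s=\theta'$ and $\partial c=(\theta'-c\theta)/r+(\theta-c\theta')/s$. Therefore
$$\Gamma(\log r,\log r)=\frac1{r^2},\qquad\Gamma(\log r,\log s)=\frac c{rs},\qquad\Gamma(\log r,c)=\frac{1-c^2}{rs},$$
$$\Gamma(c,c)=\frac{2w(1-c^2)}{rs},\qquad\mathcal L\log r=-\frac\nu{2r^2},\qquad\mathcal Lc=\frac{n-1+c^2-nc\cosh\xi}{rs},$$
and the same formulas hold with $r$ and $s$ exchanged. With $g=(rs)^{\nu/2}$, it follows that
$$\Gamma(\xi,\xi)=\frac{2w}{rs},\qquad\Gamma(\xi,c)=0,\qquad\mathcal L\xi+\Gamma(\log g,\xi)=0,$$
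$$\mathcal Lc+\Gamma(\log g,c)=\frac{2\kappa(1-c^2)-ncw}{rs},\qquad\mathcal Lg=-\frac{\nu^2}4\,\frac{wg}{rs}.$$
So for any smooth function $S$ of $(\xi,z)$,

$$\mathcal L(gS)=\frac{wg}{rs}\,\mathcal TS,\qquad \mathcal T=\partial_\xi^2-\frac{\nu^2}4+z(2-z)\partial_z^2+\Big[n(1-z)-\frac{2\kappa z(2-z)}w\Big]\partial_z. \tag{7}$$

### Step 2. Reduction to one variable

Put
$$\eta=\frac{\cosh k\xi-1}{k^2},\qquad\omega=\eta+z,\qquad\lambda=\frac\eta\omega\in[0,1].$$
Since $k\ge1$, we have $w\le\omega$. On functions of $\eta$,
$$\partial_\xi^2=\eta(2+k^2\eta)\partial_\eta^2+(1+k^2\eta)\partial_\eta .$$

Let $A=A(\lambda)$ be a polynomial with $A>1$ on $[0,1]$, to be chosen in Step 3. Put $Q=1+(A-1)\lambda$ and define
$$S(\eta,z)=\omega^\beta\exp\Big(\beta\int_0^\lambda\frac{A(l)-1}{Q(l)}\,dl\Big).$$
Differentiating, and using $\omega Q=A\eta+z$, we get
$$S_\eta=\frac{\beta AS}{\omega Q},\qquad S_z=\frac{\beta S}{\omega Q},$$
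$$S_{\eta\eta}=\frac{\beta S}{\omega^2Q^2}\big[(\beta-1)A^2+(1-\lambda)^2A'\big],\qquad S_{zz}=\frac{\beta S}{\omega^2Q^2}\big[\beta-1+\lambda^2A'\big].$$
Because $S_z>0$, replacing $w$ by $\omega$ in $\mathcal T$ can only increase $\mathcal TS$. Substituting, with $\nu^2/4=k^2\beta^2$, gives
$$\frac{\omega Q^2}{\beta S}\,\mathcal TS\le J_0+k^2zJ_1+(2-z)J_2+n(1-z)Q,$$
where
$$\begin{aligned}J_0&=A(1-\lambda)-qA^2\lambda+2\lambda(1-\lambda)^2A',\\ J_1&=\lambda^2(1-\lambda)A'+qA\lambda-\beta(1-\lambda),\\ J_2&=(1-\lambda)\big(\beta-1+\lambda^2A'-2\kappa Q\big).\end{aligned}$$
For fixed $\lambda$, this upper bound is affine in $z\in[0,2]$. Its values at $z=0$ and $z=2$ are
$$\begin{aligned}E_0&=(1-\lambda)\big[A+n-2+p+2\lambda A'-4\kappa Q\big]+A\lambda(n-qA),\\ E_2&=(1-\lambda)\big[A-n-pk^2+2\lambda A'(1-\lambda+k^2\lambda)\big]+A\lambda(2qk^2-n-qA).\end{aligned}$$
If $E_0<0$ and $E_2<0$ on $[0,1]$, then by compactness

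$$\mathcal TS\le-c_0S/\omega. \tag{8}$$

### Step 3. Choice of $A$

First take
$$A=A_0+B\lambda,\qquad A_0=n+2\nu-p,\qquad A_0+B=n/q .$$
For the point interaction this is $A=(17+8\lambda)/5$. We have
$$n-qA=qB(1-\lambda),\qquad A_0+n-2+p=4\kappa,\qquad A_0-n-pk^2=-p(k-1)^2 .$$
Hence

$$E_0=\lambda(1-\lambda)\big[3B+qBA-4\kappa(A-1)\big], \tag{9}$$

$$E_2=-p(k-1)^2(1-\lambda)+\lambda\Big\{B(1-\lambda)\big(3+2(k^2-1)\lambda\big)+A\big[qB(1-\lambda)-2(n-qk^2)\big]\Big\}. \tag{10}$$

Let $m=n-1\ge1$. All decimals below are exact numbers. For $0<\nu\le1$,
$$qB=p\big[n-q(2k-1)\big],\qquad q(2k-1)=\frac{9+9\nu-4\nu^2}{9+6\nu}\in\Big[\frac{14}{15},\frac65\Big].$$
Thus $0<qB\le\frac{16}{15}pm$. Also $p\le\frac35$, $\;p/q=3\nu/(3-\nu)\le\frac32\nu$, and $qk^2=1+\frac\nu3-\frac{2\nu^2}9\le\frac98$. Therefore

$$0<B\le1.6\,m\nu,\qquad qB\le0.64\,m,\qquad 2(n-qk^2)\ge1.75\,m. \tag{11}$$

*The sign of $E_0$.* Since $4\kappa=2(m+\nu)$, the bracket in (9) is at most
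$$4.8\,m\nu+0.64\,mA-2(m+\nu)(A-1).$$
This decreases in $A$, and $A\ge A_0\ge m+1+\nu$. Using $m\le m^2$, the bracket is at most
$$5.44\,m\nu+1.28\,m^2-2(m+\nu)^2=-0.72(m-\nu)^2-1.28\,\nu^2<0 .$$
So $E_0<0$ on $(0,1)$.

*The sign of $E_2$.* We have
$$(1-\lambda)\big(3+2(k^2-1)\lambda\big)\le(1-\lambda)\big(3+\tfrac{32}9\lambda\big)\le3+\tfrac{25}{1152}<3.025 .$$
By (10) and (11),

$$E_2\le-p(k-1)^2(1-\lambda)+m\lambda\big\{4.84\,\nu-A(1.11+0.64\lambda)\big\}. \tag{12}$$

If $n\ge3$, or if $n=2$ and $\nu\le\frac7{12}$, then $A\ge n+2\nu-0.6\ge4.4\,\nu$. The brace in (12) is then negative, so $E_2<0$ on $[0,1]$.

It remains to treat $n=2$ and $\nu>\frac7{12}$. Here $p(k-1)^2\ge\frac4{15}\nu^3>0.09\,\nu$ and $A(0)\ge3.4\,\nu$. Also $A(1)=2/q\ge5\nu$, because
$$2(3+2\nu)-5\nu(3-\nu)=(1-\nu)(6-5\nu)\ge0.$$
So $A\ge\nu(3.4+1.6\lambda)$, and (12) gives
$$E_2/\nu\le-0.09(1-\lambda)+\lambda(1.07-3.95\lambda)=-0.09+1.16\lambda-3.95\lambda^2 .$$
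The discriminant is $1.3456-1.422<0$. So again $E_2<0$ on $[0,1]$.

*Strictness at the endpoints.* Replace $A$ by $A+\varepsilon(2\lambda-1)$ in the formulas of Step 2. At $\varepsilon=0$, the derivative $\partial_\varepsilon E_0$ equals $-1$ at $\lambda=0$ and $-n$ at $\lambda=1$. It is therefore negative near both endpoints for all small $\varepsilon$. The other strict inequalities persist by compactness. For small $\varepsilon>0$, both $E_0$ and $E_2$ are negative on $[0,1]$. This proves (8).

### Step 4. Conclusion

Set $V=gS$ and write $\Psi(x)-\Psi(y)=(D,e)\in\mathbb R^d\times\mathbb R$. Then $|e|\le|D|$ and
$$(rs)^k\eta=\frac{e^2}{2k^2},\qquad(rs)^kz=\frac{|D|^2-e^2}2 .$$
Since $S$ is homogeneous of degree $\beta$ in $(\eta,z)$ and $g=(rs)^{k\beta}$,
$$V=G(D,e):=S\Big(\frac{e^2}{2k^2},\frac{|D|^2-e^2}2\Big).$$
This $G$ is homogeneous of degree $p$. It is smooth and positive on a conic neighbourhood of $\{|e|\le|D|\}\setminus\{0\}$. Extend it from this cone to $\mathbb R^{d+1}$ using a partition of unity on the sphere.

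By (6), $(rs)^k\omega\asymp R^{2k-2}|x-y|^2$. Since $k\le2$,
$$\frac w{rs\,\omega}\asymp(rs)^{k-2}R^{2-2k}\ge R^{-2}.$$
Together with (7) and (8), this proves Proposition 6. ∎

## 4. Proof of Theorem 2

Let $X,Y$ be solutions on the same filtered space with the same $W$, started at arbitrary points $x,y$. Write $R_t=(|X_t|^2+|Y_t|^2)^{1/2}$.

### Uniqueness and stability for $1\le\delta<2$

By Lemma 3(b), $\Psi(X)-\Psi(Y)$ is an Itô process. So Itô's formula applies to $V_t=G(\Psi(X_t)-\Psi(Y_t))$ whenever $X\ne Y$, including times when one of the two particles is at $0$. Those times have Lebesgue measure zero by Lemma 4. By (2) and (3),
$$\|D\Psi(x)-D\Psi(y)\|\le CR^{k-2}|x-y|,$$
$$|D\Psi(x)h(t,x)-D\Psi(y)h(t,y)|\le CKR^{k-2}|x-y| .$$
Combine these with (6), the bound $|\nabla G(\cdot)|\le CG(\cdot)/|\cdot|$, and Proposition 6. On $\{X\neq Y\}$ we obtain

$$dV_t=V_t(\Sigma_t\cdot dW_t+\mu_t\,dt),\qquad|\Sigma_t|\le\frac C{R_t},\qquad\mu_t\le-\frac{c_0}{R_t^2}+\frac{CK}{R_t}. \tag{13}$$

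For small $\varepsilon=\varepsilon(d,\kappa)>0$, this gives $(1+\varepsilon)(\mu_t+\frac\varepsilon2|\Sigma_t|^2)\le C'K^2$. Put
$$M_t=e^{-C'K^2t}V_t^{1+\varepsilon},\qquad\alpha=(1+\varepsilon)\nu .$$
Then $M$ is continuous, $0\le M\le CR^\alpha$, and $M$ has nonpositive drift while $X\ne Y$.

**Claim.** $M$ is a supermartingale on all of $[0,T]$.

Let $\tau$ be a stopping time, and let $\sigma$ be the first time at or after $\tau$ with $X=Y=0$. From $\tau$ until the paths meet, $M$ is a nonnegative local supermartingale. From then until $\sigma$ we have $X=Y$, because $b$ is locally Lipschitz off $0$. By Fatou's lemma,

$$\mathbb E\big[M_t\mathbf 1_{\{\tau\le t<\sigma\}}\mid\mathcal F_\tau\big]\le M_\tau\mathbf 1_{\{\tau\le t\}}. \tag{14}$$

Fix $t'<t\le T$ and $0<\rho<1$. Set $\tau_0=t'$ and
$$\sigma_j=\inf\{u\ge\tau_j:X_u=Y_u=0\},\qquad\tau_{j+1}=\inf\{u\ge\sigma_j:|X_u|\vee|Y_u|=\rho\}.$$
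On each $[\sigma_j,\tau_{j+1}]$ we have $M\le C\rho^\alpha$. Let $N_\rho=\#\{j\ge1:\tau_j\le T\}$. Summing (14) gives, for $F\in\mathcal F_{t'}$,

$$\mathbb E[M_t;F]\le\mathbb E[M_{t'};F]+C\rho^\alpha(1+\mathbb EN_\rho). \tag{15}$$

We have $N_\rho\le U^X+U^Y$, where $U^X$ counts the passages of $|X|$ from $0$ to $\rho$ by time $T$, and likewise for $U^Y$. Work under the Girsanov measure $\mathbb Q$ of $X$. By (5) and the strong Markov property, each passage is the last with conditional probability at least $c_T\rho^\nu$. So $U^X$ is dominated by a geometric variable, and $\|U^X\|_{L^2(\mathbb Q)}=O(\rho^{-\nu})$. By Cauchy–Schwarz, $\mathbb EU^X=O(\rho^{-\nu})$. The same holds for $Y$.

The error term in (15) is therefore $O(\rho^{\alpha-\nu})$. Letting $\rho\downarrow0$ proves the claim; the case $t'=0$ gives integrability.

If $x=y$, then $M_0=0$, so $M\equiv0$ and $X\equiv Y$. This is pathwise uniqueness. In general, with $\alpha'=\alpha/k$,
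$$V^{1+\varepsilon}\asymp R^{\alpha-\alpha'}|x-y|^{\alpha'}\ge c_0|x-y|^\alpha .$$
The maximal inequality for nonnegative supermartingales gives (ii).

### Uniqueness for $\delta\ge2$ and $h=0$

Here $|X|$ and $|Y|$ are Bessel processes that do not vanish at positive times. Direct computation gives
$$\mathcal L|x-y|^2=-4\kappa(1-c)+2\kappa c\,\frac{(r-s)^2}{rs},\qquad\mathcal L(r-s)^2=2(1-c)-(\delta-1)\frac{(r-s)^2}{rs}.$$
So $U=|x-y|^2+2\kappa(r-s)^2$ satisfies
$$\mathcal LU=2\kappa(c+1-\delta)\frac{(r-s)^2}{rs}\le0.$$
Hence $\mathbb EU(X_t,Y_t)\le\mathbb EU(X_{t'},Y_{t'})$ for $0<t'<t$. If $x=y$, the right side tends to $0$ as $t'\downarrow0$ by dominated convergence. Thus $X\equiv Y$.

### Strong existence

By Lemma 4, equation (1) is equivalent to a Borel condition on the path $(X,W)$. The Yamada–Watanabe theorem, in the general form of [10], says that weak existence and pathwise uniqueness then yield a strong solution. Moreover, every solution is adapted to the augmented filtration of $W$. Weak existence is Lemma 5. For $\delta>1$, absolute convergence of the drift integral is Lemma 3(a) with $k=1$. This proves (i).

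### Coalescence

Let $1\le\delta<2$ and $x\ne y$. Away from the origin, $X-Y$ is absolutely continuous and $|\frac d{dt}(X-Y)|\le C|X-Y|$ locally. By Gronwall's inequality backwards in time, the first meeting cannot occur at a nonzero point. So $X_\zeta=Y_\zeta=0$. A nonnegative supermartingale stays at $0$ once it gets there, so $X=Y$ after $\zeta$.

For $j>0$,

$$\mathcal LR^j=\frac j2R^{j-2}\Big[2(j-\nu)+(2-j)\frac{|x-y|^2}{R^2}\Big]. \tag{16}$$

By (4), before $\zeta$ the drift of $R_t^j$ differs from (16) by at most $2jKR^{j-1}$. Taking $j=\nu$ gives $\mathcal LR^\nu\le R^{\nu-4}|x-y|^2\le CV/R^2$. By (13), we can choose $C_1,C_2$ so that the drift of $R^\nu+C_1V$ is at most $C_2KR^{\nu-1}$.

When $KR$ is below a small constant, the drift of $R^{\nu+1}$ is at least $\frac12R^{\nu-1}$, and the drift of $R^2$ is at least $1$. After decreasing that constant, in the same region the function
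$$\Phi=R^\nu+C_1V-2C_2KR^{\nu+1}$$
has nonpositive drift and satisfies $\Phi\asymp R^\nu$.

Let $K^2t\le c_0$, so that this region contains $\{R\le\sqrt t\}$. We may assume $R_0<\sqrt t$. Put $\tau=t\wedge\zeta\wedge\inf\{u:R_u=\sqrt t\}$. Optional stopping for $\Phi$ and for $R^2$ gives
$$\mathbb ER_\tau^\nu\le CR_0^\nu,\qquad\mathbb E\tau\le\mathbb ER_\tau^2\le t^{1-\nu/2}\,\mathbb ER_\tau^\nu .$$
Therefore
$$\mathbb P(\zeta>t)\le\mathbb P(R_\tau=\sqrt t)+\mathbb P(\tau=t)\le C(R_0/\sqrt t)^\nu .$$

If $h=0$, then $K=0$ and $T$ is arbitrary. Each particle must reach $0$ by time $\zeta$, so (5) gives the matching lower bound. This proves (iii). ∎

## 5. Proof of Theorem 1

Here $d=3$, $\kappa=\delta=\nu=1$, and
$$b(t,x)=-\frac x{|x|^2}+h(t,x),\qquad h(t,x)=\frac{v_r}{v}(T-t,|x|)\,\frac x{|x|}.$$
Fix $T'<T$. For $t\le T'$ and $r\ge0$, the derivatives $v_r$ and $v_{rr}$ at $(T-t,r)$ are bounded, and $v(T-t,r)\ge c_0(1+r)$. So $|h|+|x||\nabla h|$ is bounded, and (2) holds on $[0,T']$.

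**Part 1.** Both $P_t(x,\cdot)$ and $H_t$ solve the heat equation off $0$. As $t\downarrow0$, the interaction term of $P_t(x,\cdot)$ tends to $0$ and $H_t$ tends to $1$, locally uniformly off $0$ and with all derivatives. For $f\in C_c^\infty(\mathbb R^3\setminus\{0\})$, integration by parts gives
$$\frac d{dt}\int P_{t-t'}(x,y)H_{T-t}(y)f(y)\,dy=\int P_{t-t'}(x,y)H_{T-t}(y)\,Lf(t,y)\,dy .$$
By the Markov property, $M^f_t=f(X_t)-f(x)-\int_0^tLf(u,X_u)\,du$ is a continuous $\mathbf P_x^T$-martingale. Applying this to products gives $d\langle M^f,M^{\tilde f}\rangle=\nabla f\cdot\nabla\tilde f\,dt$.

Let $O_j=\{1/j<|x|<j\}$, and choose vector-valued test functions $f_j$ equal to the identity on $O_j$. The martingales $W^j=\int\mathbf 1_{O_j}(X)\,dM^{f_j}$ satisfy, for $i<j$,
$$\mathbb E|W_T^j-W_T^i|^2=3\,\mathbb E\int_0^T\mathbf 1_{O_j\setminus O_i}(X_u)\,du .$$
So they converge in $L^2$ to a continuous martingale $W$. Each $X_u$ with $u>0$ has a density, so $X$ spends no time at $0$ and $\langle W\rangle_t=tI$. By Lévy's theorem $W$ is a Brownian motion.

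The bracket of $M^{f_j}-W$ is constant while $X\in O_j$, and hence so is $M^{f_j}-W$. Thus $X$ is a local solution, which recovers Mian's local equation. Lemma 4 gives (1) on every $[0,T']$. Since $X_T\ne0$ almost surely, the path avoids $0$ near time $T$, and (1) holds on $[0,T]$.

**Part 2.** Apply Theorem 2(i) on each $[0,T']$ and use continuity at $T$. This gives pathwise uniqueness and shows that $X$ is adapted to $W$. By construction, $W$ is adapted to $X$.

**Part 3.** Under the equivalent measure $\mathbb Q$ on $[0,T']$, the process $|X|$ is a reflected Brownian motion. Its occupation density $\ell_t^r$ is continuous and compactly supported in $r\ge0$, and $\ell_t=\ell_t^0$ is positive after the first zero. Since $|b|=1/r+O(1)$, the truncated integral equals $\int_\varepsilon^\infty\ell_t^r\,dr/r+O(1)$. This gives the limit.

Under $\mathbf P_x^T$,
$$d|X|=\frac X{|X|}\cdot dW+\frac{v_r}v\,dt+\frac12d\ell .$$
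The function $r/v(T-t,r)$ is annihilated by $\partial_t+\frac12\partial_r^2+(v_r/v)\partial_r$, and its $r$-derivative at $0$ is $1/v(T-t,0)$. Itô's formula gives the stated increasing part.

**Part 4.** The description of the meeting and the tail bound for small $t$ are Theorem 2(iii). Larger $t$ follow by monotonicity, after enlarging the constant.

It remains to show that $\mathbb P(\zeta<T)>0$. Let $K$ be the constant in (2) on $[0,T/2]$. Apply Theorem 2(iii) conditionally at a deterministic time $t_1\le T/4$. For all small $\rho$, uniformly in $t_1$, the paths coalesce by time $T/2$ with conditional probability at least $\frac12$ on the event $\{|X_{t_1}|+|Y_{t_1}|<3\rho\}$.

Wiener measure has full support, and trajectories that avoid $0$ depend continuously on the driving path. So it suffices to find one continuous driving path that steers the pair into this event while avoiding $0$.

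Let $\mathbf e=(x-y)/|x-y|$ and $2\rho<|x-y|$. Suppose first that the pair starts at $(\rho\mathbf e,\rho\mathbf e-(x-y))$. The driving path $-\int_0^tb(u,\rho\mathbf e)\,du$ holds $X$ at $\rho\mathbf e$. Since $b$ is radial, $Y_t=-s_t\mathbf e$ with $\dot s_t\le-1/\rho+2K$. For small $\rho$, the point $Y$ therefore reaches $-\rho\mathbf e$ at some time $t_1\le T/4$.

To start from $(x,y)$ instead, fix a curve from $0$ to $\rho\mathbf e-x$ that avoids $-x$ and $-y$. Add this curve to the driving path, running through it during $[0,\varepsilon]$. For small $\varepsilon$ both trajectories avoid $0$, and as $\varepsilon\downarrow0$ the state at time $t_1$ tends to $(\rho\mathbf e,-\rho\mathbf e)$. This is the required path. ∎

## References

1. M. Barlow, K. Burdzy, H. Kaspi, A. Mandelbaum, *Coalescence of skew Brownian motions*, arXiv:math/9911136.
2. R. Bass, K. Burdzy, *Pathwise non-uniqueness for Brownian motion in a quadrant with oblique reflection*, arXiv:2405.06144.
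3. R. Bass, K. Burdzy, Z.-Q. Chen, *Pathwise uniqueness for a degenerate stochastic differential equation*, Ann. Probab. 35 (2007).
4. S. E. Boutiah, D. Kinzebulatov, *Strong solutions of SDEs with critical discontinuities in diffusion coefficients*, arXiv:2608.28528.
5. M. Cranston, L. Koralov, S. Molchanov, B. Vainberg, *A solvable model for homopolymers and self-similarity near the critical point*, Random Oper. Stoch. Equ. 18 (2010), 73–95.
6. P. Fitzsimmons, L. Li, *On the Dirichlet form of three-dimensional Brownian motion conditioned to hit the origin*, arXiv:1709.08379.
7. N. Fournier, B. Jourdain, *Stochastic particle approximation of the Keller–Segel equation and two-dimensional generalization of Bessel processes*, arXiv:1507.01087.
8. D. Kinzebulatov, K. R. Madou, *Strong solutions of SDEs with singular (form-bounded) drift via Röckner–Zhao approach*, arXiv:2306.04825.
9. N. V. Krylov, *On strong solutions of Itô's equations with $D\sigma$ and $b$ in Morrey classes containing $L_d$*, Ann. Probab. 51 (2023), 1729–1751.
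10. T. Kurtz, *Weak and strong solutions of general stochastic models*, Electron. Commun. Probab. 19 (2014).
11. D. Luo, G. Zhao, *Strong solvability and its failure for critical SDEs*, arXiv:2610.41128.
12. B. Mian, *Pathwise structure of the three-dimensional attractive one-point interaction diffusion*, arXiv:2606.08008.
13. *A submartingale for the probability of avoiding the origin in one-point interaction ground-state diffusion: $d\in\{2,3\}$*, arXiv:2608.11178.
14. D. Revuz, M. Yor, *Continuous Martingales and Brownian Motion*, 3rd ed., Springer, 1999.
15. Y. Tardy, *Existence, uniqueness, Feller property and Dirichlet form of the Keller–Segel particle system up to blow up*, arXiv:2611.08207.
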